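# Necessary and sufficient conditions for normal and stable limits of subgraph counts in superpositions of Bernoulli random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloznelis, Karjalainen and Leskelä proved normal and stable limit theorems for counts of 2-connected subgraphs in a union of randomly placed Bernoulli graphs, under additional mixed moment conditions. We give a necessary and sufficient condition for their central limit theorem, and we do so for every connected subgraph. We prove a matching criterion for stable limits of index $\alpha\in(1,2)$, without a balancedness assumption. We evaluate the criteria for cliques, for trees in the normal case, and for independent layer size and density. We also determine exactly for which 2-connected graphs finite variance alone gives normality. It does for cycles and $K_4$, but not for $K_5$.

## 1. Introduction

### The model

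Let $(X,Q)$ be a random vector in $\{0,1,\dots\}\times[0,1]$. Let $L$ be the graph on $[X]$ whose edges, given $(X,Q)$, are present independently with probability $Q$. Take independent copies $(X_i,Q_i,L_i)$, $i\le m$, and independent uniform permutations $\sigma_i$ of $[n]$. The *layer* $G_i$ is the image under $\sigma_i$ of the restriction of $L_i$ to $[X_i\wedge n]$. Let $G$ be the simple graph $G_1\cup\dots\cup G_m$ on $[n]$. Throughout, $m=m(n)$ and
$$m/n\to\nu\in(0,\infty),\qquad \mathbb EX<\infty,\qquad \mathbb P(X\ge2,\ Q>0)>0 .$$

Fix a connected graph $F$ with $v\ge3$ vertices and $e$ edges. A subgraph $H\subseteq F$ means a nonempty set of $e_H$ edges together with their $v_H$ endpoints. Let $N_H(\Gamma)$ be the number of embeddings (injective homomorphisms) of $H$ in a graph $\Gamma$. Counting unlabelled copies instead only changes a constant factor. Put
$$N_H=N_H(L),\qquad \mathcal N=N_F(G),\qquad S=\sum_{i\le m}N_F(L_i).$$

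We say that **the CLT holds** if $(\mathcal N-\mathbb E\mathcal N)/\sqrt m\Rightarrow N(0,\tau^2)$ for some $\tau\ge0$.

For $0<\alpha<2$, condition $(S_\alpha)$ means that $\mathbb P(N_F>t)$ is regularly varying with index $-\alpha$. We then choose $a_n$ with $n\mathbb P(N_F>a_n)\to1$. Classically, $(S-b_m)/a_m\Rightarrow Z_\alpha$ for suitable $b_m$ and an $\alpha$-stable variable $Z_\alpha$ [9]. For $\alpha>1$ we take $b_m=m\mathbb EN_F$, so that $\mathbb EZ_\alpha=0$.

### Previous results

The best results I know of for this model are those of Bloznelis, Karjalainen and Leskelä [1]. They assume that $F$ is 2-connected and that
$$\mathbb E\big[X^{1+s(1-1/(\alpha e))}Q^s\big]<\infty,\qquad s=1,\dots,v-1. \tag{1}$$
They prove the following.

- The CLT holds if $0<\operatorname{Var}N_F<\infty$ and (1) holds with $\alpha=2$.
- $(\mathcal N-b_m)/a_m\Rightarrow Z_\alpha$ if (1) holds, $F$ is balanced ($e_H/v_H\le e/v$ for all $H$), and $\mathbb E[N_F\mid X,Q]$ has tail $\sim at^{-\alpha}$.

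For $K_k$ they give an alternative list of $k-1$ moment conditions.

Triangles and wedges in related intersection graphs are treated in [2, 3]. Laws of large numbers for connected $F$ are proved in [4]. Rybarczyk and Serafin [5] recently characterised asymptotic normality of clique counts in the binomial random intersection graph, where layers are complete and have binomial sizes.

### New results

The *blocks* of $F$ are its bridges and its maximal 2-connected subgraphs. A *block union* is a connected subgraph that is a union of blocks. If $F$ is 2-connected, its only block union is $F$.

For a subgraph $H$ and a partition $\pi$ of the edge set of $F$, define
$$\mu_H(n)=\mathbb E\big[(X\wedge n)^{v_H}Q^{e_H}\big],\qquad z(\pi)=\sum_{H\in\pi}(v_H-1)-(v-1),$$
$$R_\pi(n)=n^{1-z(\pi)}\prod_{H\in\pi}\mu_H(n),\qquad R(n)=\sum_{\pi:\,z(\pi)\ge1}R_\pi(n).$$

**Theorem 1.** *For every connected $F$, the CLT holds if and only if*
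$$\mathbb EN_H^2<\infty\ \text{ for every block union }H,\qquad\text{and}\qquad R(n)=o(\sqrt n).$$
*In that case $\tau^2=\operatorname{Var}N_F$ if $F$ is 2-connected. If $F$ has blocks $B_1,\dots,B_r$ with $r\ge2$, then $\tau^2\ge\nu^{r-1}\prod_j\mathbb EN_{B_j}$.*

**Theorem 2.** *Assume $(S_\alpha)$ with $1<\alpha<2$. Assume that for some $p>\alpha$, every block union $H\ne F$ has $\mathbb EN_H^p<\infty$ (this is vacuous for 2-connected $F$). Then $(\mathcal N-\mathbb E\mathcal N)/a_m\Rightarrow Z_\alpha$ if and only if $R(n)=o(a_n)$.*

The next two theorems make these criteria explicit and also treat $\alpha\le1$.

**Theorem 3 (normal limits).**

(a) *For $F=K_k$, the CLT holds if and only if $\mathbb E[X^{2k}Q^{k(k-1)}]<\infty$ and $\mathbb E[(X\wedge n)^2Q]=o(\sqrt n)$.*

(b) *Let $F$ be 2-connected. The CLT holds for every law with $\mathbb EX<\infty$ and $0<\operatorname{Var}N_F<\infty$ if and only if*
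$$\frac{e_H}{v_H-1}\le\frac{e}{v-1/2}\qquad\text{for all }H\subsetneq F. \tag{2}$$

(c) *For a tree $F$, the CLT holds if and only if $\mathbb E[X^4Q^2+X^{2v}Q^{2v-2}]<\infty$.*

(d) *For independent $X,Q$ and any connected $F$, the CLT holds if and only if $\mathbb EX^{2v}<\infty$.*

Condition (2) holds for cycles and $K_4$. It fails whenever $e\ge2v$, as one sees by deleting one edge. For a concrete example, take $F=K_5$, $Q=X^{-9/20}$ and $\mathbb P(X=j)\propto j^{-41/20}$ for $j\ge1$. Then $\mathbb EX$ and $\operatorname{Var}N_F$ are finite, but the CLT fails by (a).

**Theorem 4 (stable limits).** *In (a)–(c), assume $(S_\alpha)$ and let $F$ be 2-connected.*

(a) *If $R(n)=o(a_n)$, then $(\mathcal N-b_m)/a_m\Rightarrow Z_\alpha$.*

(b) *The same limit holds with no further moment condition if $F$ is balanced and $e_H(v-1/\alpha)<e(v_H-1)$ for all $H\subsetneq F$. This covers all cycles. It covers $K_k$ when $\alpha<\alpha_k:=(e-1)/(e-k)$, where $e=\binom k2$ and $\alpha_3=\infty$.*

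(c) *Let $F=K_k$, $\alpha>1$ and $\alpha\ne\alpha_k$. Then $(\mathcal N-\mathbb E\mathcal N)/a_m\Rightarrow Z_\alpha$ if and only if $\mathbb E[(X\wedge n)^2Q]=o(a_n)$.*

(d) *Let $F$ be any connected graph and let $X,Q$ be independent. Suppose $\mathbb P(X>t)$ is regularly varying with index $-\gamma$, where $1<\gamma<2v$. Then $(S_\alpha)$ holds with $\alpha=\gamma/v$, and $(\mathcal N-b_m-d_n)/a_m\Rightarrow Z_\alpha$ for some constants $d_n$. One can take $d_n=0$ if $F$ is 2-connected or $\alpha<1$.*

For 2-connected $F$, the sufficiency of a bound on $R(n)$ is the method of [1], where (1) is used to show $R(n)=o(n^{1/\alpha})$. Also, [1, Lemma 5] derives $(S_\alpha)$ from the tail hypothesis made there. So Theorems 1 and 4(a) contain both theorems of [1].

What is new is the necessity, the extension to graphs with cut vertices, and the explicit criteria. For instance, for triangles with independent $X,Q$, the range covered by [1] is $2<\gamma<6$, while Theorem 4(d) covers $1<\gamma<6$. No necessity is claimed for $\alpha\le1$.

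Below, $c,C$ are positive constants not depending on $n$. We write $\tilde X=X\wedge n$, and $(x)_k$ is the falling factorial. In the finite variance case we set $\alpha=2$ and $a_n=\sqrt n$. In all cases $a_n$ is regularly varying with index $1/\alpha$, and $a_m\asymp a_n$. Since $\mathbb EX<\infty$,
$$n\mathbb P(X>\varepsilon n)\to0\ \text{ for every }\varepsilon>0,\qquad \mathbb E\tilde X^2=o(n). \tag{3}$$

## 2. Coloured copies

Call $\pi$ a *tree partition* if $z(\pi)=0$. The inequality $z\ge0$ below also appears in [4].

**Lemma 5.** *Always $z(\pi)\ge0$. In a tree partition every class is a block union. Starting from any class, its classes can be ordered so that each later class meets the union of its predecessors in exactly one vertex. Any block union, together with the remaining blocks, forms a tree partition.*

*Proof.* Since $F$ is connected, we can order the classes, from any start, so that the $j$th class shares $s_j\ge1$ vertices with its predecessors. Counting vertices gives $z(\pi)=\sum_{j\ge2}(s_j-1)$. This proves $z\ge0$ and the ordering claim.

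Let $z(\pi)=0$. Splitting a disconnected class into two vertex-disjoint parts would make $z$ negative, so every class is connected. The bipartite incidence graph of vertices and classes is connected and has cyclomatic number $z(\pi)$, so it is a tree. A cycle of $F$ using more than one class would give a closed non-backtracking walk in this tree. Hence every cycle, and so every block, lies in one class.

The last claim holds because a connected graph has $1+\sum_B(v_B-1)$ vertices, where $B$ ranges over its blocks. ∎

As in [1], we regard layers as colours. A *coloured copy* is an injection $\phi:V(F)\to[n]$ together with a map $\chi:E(F)\to[m]$ such that $\phi(f)\in G_{\chi(f)}$ for every edge $f$. Its *type* is the partition into colour classes. Let $U_\pi$ count the coloured copies of type $\pi$. For fixed $\phi$,
$$p_H:=\mathbb P(\phi(H)\subseteq G_1)=\frac{\mathbb E[(\tilde X)_{v_H}Q^{e_H}]}{(n)_{v_H}}\le\min\Big\{\frac{\mu_H(n)}{n^{v_H}},\ \frac{\mathbb EN_H}{(n)_{v_H}}\Big\}.$$
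Thus $\mathbb EU_\pi=(n)_v(m)_{|\pi|}\prod_{H\in\pi}p_H\le CR_\pi(n)$. The same computation gives, for any Borel set $A$,
$$\mathbb E\big[U_\pi;\ (X_i,Q_i)\in A\text{ for all }i\big]\le Cn^{1-z(\pi)}\prod_{H\in\pi}\mathbb E\big[\tilde X^{v_H}Q^{e_H};\ (X,Q)\in A\big], \tag{4}$$
with $C$ independent of $A$.

Let $T=\sum_{z(\pi)=0}U_\pi$. Let $Y$ count the embeddings of $F$ in $G$ that have no colouring of tree type. Then
$$\mathcal N=T+Y-D, \tag{5}$$
where an embedding with $k\ge1$ colourings of tree type contributes $k-1$ to $D$.

**Lemma 6.** *Let $1<p\le2$. Suppose $\mathbb EN_F<\infty$, and $\mathbb EN_H^p<\infty$ for all block unions $H\neq F$. Then $\mathbb ED=O(1+n^{3-2p})$.*

*Proof.* Two different colourings of tree type differ on a whole block. So $D$ is at most the number of choices of a coloured copy $(\phi,\chi)$ of tree type, a block $B$, and a colour $i\ne\chi(B)$ with $\phi(B)\subseteq G_i$.

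Choices in which $\chi$ does not use $i$ contribute at most $\mathbb ET\cdot m\sum_Bp_B$ to the expectation. This is $O(1)$, since $\mathbb ET=O(n)$ and $p_B=O(n^{-2})$.

If $i$ is the colour of a class $H$, the contribution is $O(n^{1+v_H}p_{H\cup B})$. If $B$ meets $H$, then $H\cup B$ is a block union with more than $v_H$ vertices, so this is $O(1)$. If $B$ and $H$ are vertex-disjoint, then $N_B(G_1)\le n^{v_B}$ gives
$$(n)_{v_H+v_B}\,p_{H\cup B}\le\mathbb E[N_H(G_1)N_B(G_1)]\le n^{(2-p)v_B}\,\mathbb E[N_HN_B^{p-1}].$$
The last expectation is finite by Hölder's inequality. The contribution is therefore $O(n^{1-(p-1)v_B})=O(n^{3-2p})$. ∎

**Lemma 7.** (a) *$\mathbb EY\le CR(n)$. Moreover $\mathbb E[Y;\max_iX_i\le k]\le CR(k)$ for $1\le k\le n$, with $C$ independent of $k$.*

(b) *If $\mathbb EN_F<\infty$, then $R(n)\le C(1+\mathbb EY)$.*

*Proof.* (a) Use $Y\le\sum_{z(\pi)\ge1}U_\pi$, the bound (4), and $n^{1-z}\le k^{1-z}$ for $z\ge1$.

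(b) We have $\mathbb E[X^vQ^e]<\infty$. Hence the event $\{X<v\}\cup\{Q>1/2\}$ contributes $O(1)$ to each $\mu_H(n)$. If $\mathbb P(X\ge v,\ 0<Q\le1/2)=0$, this gives $R(n)=O(1)$ and we are done. Otherwise, for $n\ge v$,
$$\mu_H(n)\le C\,\mathbb E\big[(\tilde X)_{v_H}Q^{e_H};\ X\ge v,\ Q\le1/2\big],$$
because the expectation on the right is bounded away from zero.

Fix $\phi$, and call $\{f\in E(F):\phi(f)\in G_i\}$ the *trace* of layer $i$. On $\{Q\le1/2\}$, forbidding the edges outside $H$ costs a factor of at least $2^{-e}$. So the trace equals $H$ with probability at least $cn^{-v_H}\mu_H(n)$. By (3), it is nonempty with probability $o(1/n)$.

Let $z(\pi)\ge1$. Consider the event that $|\pi|$ distinct layers have the classes of $\pi$ as their traces and all other layers have empty trace. For large $n$, its probability is at least $c\prod_{H\in\pi}n^{1-v_H}\mu_H(n)$. On this event $\phi$ has exactly one colouring, which has type $\pi$, so $\phi$ is counted by $Y$. Summing over $\phi$ gives $\mathbb EY\ge cR_\pi(n)$. ∎

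## 3. Fluctuations of the tree-type count

Let $\pi=\{H_1,\dots,H_r\}$ be a tree partition. For a tuple $\mathbf i=(i_1,\dots,i_r)$ of distinct indices, let $\xi_{\pi,\mathbf i}$ count the injections $\phi$ with $\phi(H_j)\subseteq G_{i_j}$ for all $j$. For functions $w_1,\dots,w_r$ of a graph, put
$$U_\pi(w)=\sum_{\mathbf i}\xi_{\pi,\mathbf i}\prod_jw_j(L_{i_j}).$$

**Lemma 8.** *For $1\le p\le2$,*
$$\|U_\pi(w)-\mathbb EU_\pi(w)\|_p\le Cn^{1/p}\prod_j\|w_j(L)N_{H_j}\|_p .$$

*Proof.* Write $f_j=w_j(L)N_{H_j}$, and condition on all the $L_i$. An injection counted by $\xi_{\pi,\mathbf i}$ is determined by embeddings of the $H_j$ in the $L_{i_j}$ whose images under the $\sigma_{i_j}$ fit together. Fix such embeddings and expose the permutations in the order given by Lemma 5. Each permutation after the first must send a prescribed vertex to a prescribed position. So the embeddings fit with probability at most $n^{1-r}$. It follows that
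$$\mathbb E\Big|\xi_{\pi,\mathbf i}\prod_jw_j(L_{i_j})\Big|\le n^{1-r}\prod_j\|f_j\|_1 .$$
Summing over $\mathbf i$ proves the case $p=1$.

For $p=2$, summands with disjoint index sets are independent. Suppose $\mathbf i$ and $\mathbf i'$ share $s\ge1$ indices, and fix embeddings for both. The first copy fits with probability at most $n^{1-r}$. Order the classes of the second copy starting from one whose layer is shared. Each of the $r-s$ new permutations then costs a further factor $1/n$.

Now apply the Cauchy–Schwarz inequality to each shared layer. The expected absolute product of the two summands is at most $n^{1-2r+s}\prod_j\|f_j\|_2^2$. The product of their means obeys the same bound. There are $O(n^{2r-s})$ such pairs, which proves the case $p=2$.

Finally we use the multilinear Riesz–Thorin theorem [8, Theorems 4.4.1 and 5.1.1]. It states that a multilinear map with norm $M_1$ on $L^1\times\dots\times L^1\to L^1$ and norm $M_2$ on $L^2\times\dots\times L^2\to L^2$ has norm at most $M_1^{1-\theta}M_2^\theta$ on the corresponding $L^p$ spaces, where $1/p=1-\theta/2$. Apply it to $(f_j)_j\mapsto U_\pi(w)-\mathbb EU_\pi(w)$, with $f_j$ a complex function on $\{N_{H_j}>0\}$. ∎

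**Proposition 9.** *If $\mathbb EN_H^2<\infty$ for every block union $H$, then $\tau^2=\lim\operatorname{Var}(T)/m$ exists and $(T-\mathbb ET)/\sqrt m\Rightarrow N(0,\tau^2)$. The value $\tau^2$ has the properties stated in Theorem 1.*

*Proof.* We truncate the layer sizes, as in [4], and use a cumulant estimate in the spirit of [6, 7]. Let $T^K$ be obtained from $T$ by keeping only layers with $X_i\le K$. Its summands $\xi$ are bounded by a constant depending on $K$. A summand vanishes unless the vertex sets of its layers have a connected intersection graph.

*Cumulants.* Given a family of summands, form a graph on the indices they use, joining two indices if they occur in a common summand. The *rank* of the family is the number of edges in a spanning forest of this graph. Rank is subadditive under unions of families.

For layers of size at most $K$, a given forest with $k$ edges lies in their intersection graph with probability at most $(K^2/n)^k$. Hence a family of rank $k$ has $\mathbb E\prod\xi=O(n^{-k})$.

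The joint cumulant of a family vanishes if its graph is disconnected. If the graph is connected and has $\ell$ vertices, the moment–cumulant formula and subadditivity bound the cumulant by $O(n^{1-\ell})$. There are $O(n^\ell)$ such families of any fixed size. So every cumulant of $T^K$ is $O(n)$.

*Variance.* The covariance of two summands depends only on their types and on which of their indices coincide. For large $n$ it is a rational function of $n$. Indeed, only finitely many values of the $L_i$ matter. Given these values, each way of identifying their vertices into $d$ distinct points has probability $(n)_d/\prod_i(n)_{X_i}$.

A pattern with $\ell$ indices occurs $(m)_\ell$ times, and its covariance is a rational function of order $O(n^{1-\ell})$. Hence $\operatorname{Var}(T^K)/m$ has a limit $\tau_K^2$. By the method of cumulants, $(T^K-\mathbb ET^K)/\sqrt m\Rightarrow N(0,\tau_K^2)$.

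*Removing the truncation.* Write
$$1-\prod_j\mathbf 1\{X_{i_j}\le K\}=\sum_j\mathbf 1\{X_{i_j}>K\}\prod_{l<j}\mathbf 1\{X_{i_l}\le K\}.$$
Lemma 8 then gives $\operatorname{Var}(T-T^K)\le\varepsilon_Km$, where $\varepsilon_K\to0$ as $K\to\infty$. It follows that $\tau_K$ converges to some $\tau$, that $\operatorname{Var}(T)/m\to\tau^2$, and that $T$ has the stated limit.

*The value of $\tau$.* If $F$ is 2-connected, then $T^K=\sum_iN_F(L_i)\mathbf 1\{X_i\le K\}$ for $n\ge K$. Hence $\tau^2=\operatorname{Var}N_F$.

Suppose $F$ has $r\ge2$ blocks. For an $r$-set $I\subseteq[m]$, let $h_I$ be the sum of the summands of $T^K$ with index set $I$. These come from the partition into blocks, and all other summands involve fewer than $r$ layers. Let $\mathcal F_J$ be generated by $(L_i,\sigma_i)_{i\in J}$. The $I$-component of the orthogonal (Hoeffding) decomposition of $T^K$ is then
$$\sum_{J\subseteq I}(-1)^{r-|J|}\,\mathbb E[h_I\mid\mathcal F_J].$$

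For $J\ne I$, a layer in $I\setminus J$ must meet another layer of $I$ if $h_I\neq0$. So $\mathbb E[h_I\mid\mathcal F_J]\le C/n$, and the squared $L^2$ norm of this term is at most $C\mathbb Eh_I/n$. On the other hand $\mathbb Eh_I^2\ge\mathbb Eh_I$, because $h_I$ is integer valued. Therefore
$$\frac{\operatorname{Var}T^K}{m}\ge\frac{1-o(1)}m\sum_I\mathbb Eh_I\longrightarrow\nu^{r-1}\prod_j\mathbb E[N_{B_j};X\le K].$$
Let $K\to\infty$. ∎

## 4. Necessity, and proofs of Theorems 1 and 2

The next result is the main step. Convergence to a centred limit prevents rare large layers from carrying the mean of $Y$. This yields a recursion that forces $R(n)=o(a_n)$.

**Proposition 10.** *Suppose $\mathbb EN_F<\infty$, $\mathbb ED=o(a_n)$, and $(T-\mathbb ET)/a_m\Rightarrow Z$ with $\mathbb EZ=0$. If $R(n)=o(a_n)$, then $(\mathcal N-\mathbb E\mathcal N)/a_m\Rightarrow Z$. Conversely, if $(\mathcal N-\mathbb E\mathcal N)/a_m$ converges to any law with mean zero, then $R(n)=o(a_n)$.*

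*Proof.* The first claim follows from (5) and Lemma 7(a).

For the converse, put $V_n=(Y-\mathbb EY)/a_m$. By (5),
$$V_n=\frac{\mathcal N-\mathbb E\mathcal N}{a_m}-\frac{T-\mathbb ET}{a_m}+o_{\mathbb P}(1).$$
The two fractions are jointly tight. So $(V_n)$ is tight, and every subsequential limit $V$ is a difference of two integrable variables with mean zero. In particular $\mathbb EV=0$.

We claim that whenever $\mathbb P(A_n)\to1$,
$$\mathbb EY\le2\,\mathbb E[Y;A_n]+o(a_n). \tag{6}$$
If not, then $\mathbb EY-2\mathbb E[Y;A_n]\ge\varepsilon a_m$ along a subsequence, for some $\varepsilon>0$. Pass to a further subsequence on which $V_n\Rightarrow V$ and $a_m/\mathbb EY\to\theta\in[0,1/\varepsilon]$. Then
$$0\le Y\mathbf 1_{A_n}/\mathbb EY\Rightarrow1+\theta V.$$
Fatou's lemma gives $\liminf\mathbb E[Y;A_n]/\mathbb EY\ge1$. But this ratio is at most $1/2$ along the subsequence. This contradiction proves (6).

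Fix an integer $M\ge2$ and take $A_n=\{\max_iX_i\le\lfloor n/M\rfloor\}$. By (3), $\mathbb P(A_n)\to1$. Lemma 7 and (6) give
$$R(n)\le C_0R(\lfloor n/M\rfloor)+o(a_n),$$
where $C_0$ does not depend on $M$. Choose $M$ with $C_0M^{-1/\alpha}<1/2$. By regular variation, $g(n)=R(n)/a_n$ satisfies
$$g(n)\le\tfrac12\,g(\lfloor n/M\rfloor)+o(1).$$
By induction $g$ is bounded. Hence $\limsup g\le\frac12\limsup g$, so $g(n)\to0$. ∎

**Proposition 11.** *If $W=(\mathcal N-\mathbb E\mathcal N)/\sqrt m$ is tight, then $\mathbb EN_H^2<\infty$ for every block union $H$.*

*Proof.* We may assume $\mathbb P(X\ge v,\ Q>0)>0$, since otherwise every $N_H$ is bounded.

Let $\mathcal G$ be the countable set of values that $L$ takes with positive probability. Some $\Gamma_0\in\mathcal G$ has its edge set contained in that of every $\Gamma\in\mathcal G$. Indeed, take an edgeless graph if $\mathcal G$ contains one. Otherwise $Q=1$ almost surely, and we take the smallest clique in $\mathcal G$.

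Let $W^\Gamma$ be the value of $W$ when $L_1$ is replaced by $\Gamma$. Then $W^\Gamma\ge W^{\Gamma_0}$. Also $W^{\Gamma_0}$ is tight, since its law is that of $W$ conditioned on an event of fixed positive probability. Put $u_n(\Gamma)=\sqrt m\,\mathbb E\arctan W^\Gamma$.

*Upper bound.* The centred variables $\mathbb E[\arctan W\mid L_i]-\mathbb E\arctan W$ are projections of $\arctan W$ onto mutually orthogonal subspaces. By Bessel's inequality and symmetry, $\operatorname{Var}u_n(L)\le\operatorname{Var}(\arctan W)\le3$. Hence
$$\mathbb E\big(u_n(L)-u_n(\Gamma_0)\big)^2\le3+3/\mathbb P(L=\Gamma_0). \tag{7}$$

*Extensions.* Call an injection $V(H)\to[n]$ *extendable* if it extends to an injection of $V(F)$ that maps all edges outside $H$ into $G'=G_2\cup\dots\cup G_m$. We show that for large $n$, each injection is extendable with probability at least a constant $\kappa>0$.

Order the remaining blocks as in Lemma 5, and reserve a separate group of $\lfloor(m-1)/e\rfloor$ layers for each. Fix $k\ge v$ with $\mathbb P(L=K_k)>0$. With probability at least $c/n$, a given layer is a $k$-clique that meets the vertices used so far exactly in the required attachment vertex. So each successive block can be attached with conditional probability bounded away from zero.

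*Lower bound.* Choose $A$ with $\mathbb P(|W^{\Gamma_0}|>A)\le\kappa/2$ for all $n$. Fix $\Gamma\in\mathcal G$. Exactly $d(\Gamma)=N_H(\Gamma)-N_H(\Gamma_0)$ embeddings $\psi$ of $H$ in $\Gamma$ use an edge outside $\Gamma_0$. Let $\zeta$ count those for which $\sigma_1\circ\psi$ is extendable.

Let $\mathcal E$ be the event that $|W^{\Gamma_0}|\le A$ and no edge of $\sigma_1(\Gamma)$ lies in $G'$. By (3), $\mathbb P(\mathcal E^c)\le\kappa/2+o(1)$. Therefore $\mathbb E[\zeta;\mathcal E]\ge(\kappa/2-o(1))\,d(\Gamma)$.

On $\mathcal E$ we have $W^\Gamma\ge W^{\Gamma_0}+\zeta/\sqrt m$. For large $n$ we also have $\zeta\le d(\Gamma)\le\sqrt m$. The mean value theorem gives
$$\liminf_n\big(u_n(\Gamma)-u_n(\Gamma_0)\big)\ge\frac{\kappa\,d(\Gamma)}{2(1+(A+1)^2)}.$$
Neither $\kappa$ nor $A$ depends on $\Gamma$. Fatou's lemma and (7) now give $\mathbb E\,d(L)^2<\infty$. ∎

**Proof of Theorem 1.** By Proposition 11, the moment conditions are necessary. Assume that they hold. Lemma 6 with $p=2$ gives $\mathbb ED=O(1)$. Propositions 9 and 10 complete the proof. ∎

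**Proof of Theorem 2.** We may assume $p\le2$. Since $3-2p\le1/p<1/\alpha$, Lemma 6 gives $\mathbb ED=o(a_n)$. By Lemma 8, $U_\pi-\mathbb EU_\pi=O_{\mathbb P}(n^{1/p})=o_{\mathbb P}(a_n)$ for every tree partition $\pi\ne\{F\}$.

For the remaining partition, (3) and Karamata's theorem [9] give, for each fixed $K$,
$$\mathbb E|S-U_{\{F\}}|\le Ka_n\,m\mathbb P(X>n)+m\mathbb E[N_F;N_F>Ka_n]\le\big(o(1)+CK^{1-\alpha}\big)a_n .$$
Letting $K\to\infty$ shows that the left side is $o(a_n)$. Hence $(T-\mathbb ET)/a_m\Rightarrow Z_\alpha$, and Proposition 10 applies. ∎

## 5. The explicit criteria

### Preliminary estimates

Classifying pairs of embeddings by their common edges gives the standard bound (cf. [10, Section 3.1])
$$\mathbb E[N_H^2\mid X,Q]\le C\sum_{J\subseteq H}X^{2v_H-v_J}Q^{2e_H-e_J}. \tag{8}$$
Here $J$ may be empty, with $v_\emptyset=e_\emptyset=0$. In the other direction, Jensen's inequality shows that $\mathbb EN_H^2<\infty$ implies $\mathbb E[X^{2v_H}Q^{2e_H}]<\infty$.

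Put $\Psi=X^vQ^e$, and suppose for the moment that $F$ is balanced. Then $X^{v_J}Q^{e_J}\ge\Psi^{v_J/v}$, so (8) gives $\mathbb E[N_F^2\mid X,Q]\le C(1+\Psi^2)$. Thus $\mathbb EN_F^2<\infty$ if and only if $\mathbb E\Psi^2<\infty$, as noted in [1]. Moreover $\mathbb E[N_F\mid X,Q]\ge c\Psi$ when $X\ge v$. Under $(S_\alpha)$, the Paley–Zygmund inequality therefore gives
$$\mathbb P(\Psi>u)=O\big(\mathbb P(N_F>u)\big),\qquad u\to\infty. \tag{9}$$

For general $F$, let $x=\tilde X/n$ and $y=\Psi/a_n$. For $H\subsetneq F$ define
$$t_H=e_H/e,\qquad\delta_H=v_H-vt_H,\qquad\Delta_H=\delta_H+\frac{t_H}\alpha-1=v_H-1-t_H\Big(v-\frac1\alpha\Big),$$
$$\lambda_H=n^{1-v_H}\mu_H(n)=n\mathbb E[x^{v_H}Q^{e_H}].$$
When $\delta_H\ge0$, also put $\rho_H=n\mathbb E[x^{\delta_H}y^{t_H}]$. In that case
$$x^{v_H}Q^{e_H}\le x^{\delta_H}\,(a_ny/n^v)^{t_H}. \tag{10}$$
Since $\sum_{H\in\pi}t_H=1$, a partition whose classes all have $\delta_H\ge0$ satisfies
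$$R_\pi(n)=n^v\prod_{H\in\pi}\lambda_H\le a_n\prod_{H\in\pi}\rho_H. \tag{11}$$
The equality in (11) holds for every partition.

**Lemma 12.** (a) *Let $\alpha=2$ and $\mathbb E\Psi^2<\infty$. Then $\rho_H=O(1)$ if $\Delta_H\ge0$, and $\rho_H\to0$ if $\Delta_H>0$.*

(b) *Let $F$ be balanced, assume $(S_\alpha)$, and let $\Delta_H>0$. For fixed $K\geq 1$, the quantity $\rho_H^K=n\mathbb E[x^{\delta_H}y^{t_H};y\le K]$ is bounded, and it tends to zero if $\delta_H>0$. If $\alpha>1$, then $\rho_H\to0$.*

*Proof.* We drop the subscript $H$.

(a) We have $x^\delta y^t=x^\Delta x^{1-t/2}(y^2)^{t/2}\le x^\Delta(x+y^2)$. Hence $\rho\le\mathbb E[x^\Delta(X+\Psi^2)]$. Apply dominated convergence.

(b) Choose $\beta>\alpha$ and $\eta\in[0,\delta]$ such that $\delta-\eta+t/\beta\ge1$, with $\eta>0$ if $\delta>0$. On $\{y\le K\}$,
$$x^\delta y^t\le x^\eta\max(x,y^\beta)^{\delta-\eta+t/\beta}\le C_Kx^\eta(x+y^\beta).$$
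Now $n\mathbb Ex\le\mathbb EX$. Also $n\mathbb E[y^\beta;y\le K]=O(1)$, by (9) and Karamata's theorem. So the event $\{x\le\varepsilon\}$ contributes at most $C_K\varepsilon^\eta$ to $\rho^K$. The event $\{x>\varepsilon\}$ contributes at most $K^tn\mathbb P(X>\varepsilon n)\to0$. This proves both claims about $\rho^K$.

If $\alpha>1$, then $\delta>1-t/\alpha>0$. Moreover
$$\limsup_n(\rho-\rho^K)\le\limsup_nn\mathbb E[y;y>K]\le CK^{1-\alpha}.$$
Let $K\to\infty$. ∎

### Cliques: Theorems 3(a) and 4(c)

Let $F=K_k$ and $1<\alpha\le2$. When $\alpha=2$, we may assume $\mathbb E\Psi^2<\infty$, since this is equivalent to $\mathbb EN_F^2<\infty$. Let $K^-$ be $K_k$ with one edge deleted. We show that
$$R(n)=o(a_n)\iff\mu_{K^-}(n)\,\mu_{K_2}(n)=o(a_n). \tag{12}$$

The product on the right equals $R_\pi(n)$ for $\pi=\{K^-,K_2\}$, which gives one direction.

Conversely, assume the right side. Since $\mu_{K^-}(n)\ge\mu_{K^-}(1)>0$, we have $\mu_{K_2}(n)=o(a_n)$. Thus $\lambda_J\le\lambda_{K_2}=o(a_n/n)$ for every subgraph $J$.

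Let $\pi\ne\{F\}$. If every class has $\Delta_H>0$, then $R_\pi=o(a_n)$ by (11) and Lemma 12. So suppose some class $H$ has $\Delta_H\le0$.

This class has $v_H=k$. Otherwise $e_H/(v_H-1)\le(k-1)/2=e/k$, which gives $\Delta_H>0$. Hence $0<\delta_H\le1-t_H/\alpha$. For every small $\eta>0$, Hölder's inequality gives
$$\mu_H(n)\le n^\eta\,\mathbb E[X^{\delta_H-\eta}\Psi^{t_H}]=O(n^\eta), \tag{13}$$
because $\mathbb EX<\infty$ and $\mathbb E\Psi^\beta<\infty$ for $0<\beta<\alpha$. If $\Delta_H<0$, this also holds with $\eta=0$. Therefore $R_\pi=O(n^{1+\eta})\prod_{J\in\pi\setminus\{H\}}\lambda_J$. There are three cases.

- **There are at least two other classes.** Then $R_\pi=o(n^{\eta-1}a_n^2)=o(a_n)$ for small $\eta$.

- **There is one other class $J$, and $e_J\ge2$.** Since $(xQ)^e\le\Psi/n^k$, Markov's inequality gives
$$\lambda_J\le n\mathbb E[x^3Q^2]\le n^{-\eta}\lambda_{K_2}+n\mathbb P(xQ>n^{-\eta})\le n^{-\eta}\lambda_{K_2}+n^{1+\eta e-k}\,\mathbb E\Psi .$$
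So $R_\pi=O\big(\mu_{K_2}(n)+n^{2-k+\eta(e+1)}\big)=o(a_n)$ for small $\eta$.

- **There is one other class, a single edge.** Then $\pi=\{K^-,K_2\}$, which is covered by the assumption.

This proves (12).

A direct calculation gives $e\Delta_{K^-}=(e-1)/\alpha-(e-k)$, and $K^-$ minimises $\Delta_H$ among proper spanning subgraphs. If $\alpha<\alpha_k$, all $\Delta_H$ are therefore positive, and both $R(n)=o(a_n)$ and $\mu_{K_2}(n)=o(a_n)$ hold automatically. If $\alpha>\alpha_k$, then $\mu_{K^-}(n)\asymp1$ by (13).

So for $\alpha\ne\alpha_k$, the criterion $R(n)=o(a_n)$ is equivalent to $\mu_{K_2}(n)=o(a_n)$. No $\alpha_k$ equals $2$, since $\alpha_4=5/2$ and $\alpha_k\le9/5$ for $k\ge5$. Theorems 1 and 2 finish the proof. ∎

### Theorem 3(b)

Condition (2) says that $\Delta_H\ge0$ for all $H\subsetneq F$, with $\alpha=2$. Assume it holds. If $z(\pi)\ge1$, then $\sum_{H\in\pi}\Delta_H=z(\pi)-\frac12>0$, so some class has $\Delta_H>0$. By (11) and Lemma 12(a), $R(n)=o(\sqrt n)$. Theorem 1 gives the CLT.

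Now suppose $\Delta_H<0$ for some $H\subsetneq F$. Put $q_0=(v-\frac12)/e$ and
$$f(q)=\max_{\emptyset\subseteq J\subseteq F}\big[2(v-qe)-(v_J-qe_J)\big].$$
The function $f$ is continuous, $f(q_0)\ge1$, and $f(q)\to-\infty$ as $q\to\infty$. Choose $q\ge q_0$ with $f(q)=1$.

Take $\mathbb P(X=j)\propto j^{-1-\gamma}$ for $j\ge1$, with $\gamma>1$, and let $Q=X^{-q}$. By (8), $\mathbb EN_F^2\le C\mathbb EX<\infty$. Clearly $\operatorname{Var}N_F>0$. Also $\lambda_{K_2}\ge n\mathbb E[Q;X\ge n]\ge cn^{1-\gamma-q}$.

For a nonempty $J\subsetneq F$, let $\pi$ consist of $J$ and the remaining single edges. Since $F$ is 2-connected, $z(\pi)\ge1$. Since $\lambda_J\ge cn^{1-v_J}$,
$$R(n)\ge cn^{\theta(J)-(\gamma-1)e},\qquad\text{where }\theta(J)=v+1-v_J-q(e-e_J).$$
It suffices to find $J$ with $\theta(J)>\frac12$. For $\gamma$ close to $1$, Theorem 1 then shows that the CLT fails.

If $q=q_0$, then $\theta(H)=\frac12-\Delta_H>\frac12$.

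If $q>q_0$, put $s=v-qe<\frac12$ and let $J$ attain the maximum defining $f(q)$. The choices $\emptyset$ and $F$ give the values $2s$ and $s$, both less than $1$. So $J$ is nonempty and proper. From $v_J-qe_J=2s-1$ we get $\theta(J)=2-s>\frac12$. ∎

### Theorem 3(c) and (d)

Let $F$ be a tree. Both $K_2$ and $F$ are block unions, so the stated moment condition is necessary by Theorem 1 and Jensen's inequality.

Conversely, the condition gives $\mathbb E[X^2Q]<\infty$ and $\mathbb E[X^{2+s}Q^s]<\infty$ for $2\le s\le2e$. For a subtree $H$, every term of (8) is bounded by one of these integrands. So $\mathbb EN_H^2<\infty$.

A forest $H\subseteq F$ with $k_H$ components has $v_H=e_H+k_H$. Hence $\mu_H(n)=O(1)$ if $k_H=1$, and $\mu_H(n)=O(n^{k_H-2})$ if $k_H\ge2$. Since $z(\pi)=\sum_{H\in\pi}(k_H-1)$, we get $R(n)=O(1)$. This proves (c).

For (d), independence gives $\mathbb E\Psi^2=\mathbb EX^{2v}\,\mathbb EQ^{2e}$, which shows necessity. Conversely, if $\mathbb EX^{2v}<\infty$, then every $N_H$ is square integrable and every $\mu_H$ is bounded. So $R(n)=O(1)$. ∎

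### Theorem 4(a), (b) and (d)

We use an inequality from [1]:
$$|\mathcal N-U_{\{F\}}|\le\sum_{\pi\ne\{F\}}U_\pi. \tag{14}$$
It holds because an embedding of $F$ in $G$ that lies wholly in exactly $k$ layers has at least $|k-1|$ non-constant colourings. By (3), $U_{\{F\}}=S$ with probability tending to one. So $(\mathcal N-b_m)/a_m\Rightarrow Z_\alpha$ whenever the right side of (14) is $o_{\mathbb P}(a_n)$.

**(a)** For 2-connected $F$, the right side of (14) has expectation $O(R(n))$.

**(b)** For $\pi\ne\{F\}$ we have $\sum_{H\in\pi}\delta_H=z(\pi)+|\pi|-1>0$, so some $\delta_H$ is positive. By (4), (10) and Lemma 12(b),
$$\mathbb E\big[U_\pi;\ \max_iX_i^vQ_i^e\le Ka_n\big]\le Ca_n\prod_{H\in\pi}\rho_H^K=o(a_n).$$
By (9), the excluded event has probability at most $CK^{-\alpha}+o(1)$. Letting $K\to\infty$ gives $U_\pi=o_{\mathbb P}(a_n)$.

Cycles satisfy the hypothesis because $e=v$ and $e_H\le v_H-1$ for proper $H$. Cliques were checked above.

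**(d)** Conditionally on $X^v>u$, as $u\to\infty$, the pair $(X^v/u,\ N_F/X^v)$ converges in law to $(\Pi,Q^e)$. Here $\Pi$ is independent of $Q$, and $\mathbb P(\Pi>s)=s^{-\alpha}$ for $s\ge1$. This follows from regular variation and the bound $\operatorname{Var}(N_F\mid X,Q)\le CX^{2v-2}$. Since $N_F\le X^v$, we obtain
$$\mathbb P(N_F>u)\sim\mathbb E[Q^{\alpha e}]\,\mathbb P(X^v>u).$$
So $(S_\alpha)$ holds.

For small $\eta>0$, we have $\max_iX_i\le k:=n^{1/\gamma+\eta}$ with probability tending to one. Also $\mathbb E[X^{v_H};X\le k]=O(k^{(v_H-\gamma)^++\eta})$. By (4),
$$U_\pi=O_{\mathbb P}\big(n^{\omega(\pi)+C\eta}\big),\qquad\text{where }\omega(\pi)=1-z(\pi)+\sum_{H\in\pi}(v_H/\gamma-1)^+ .$$
Thus $U_\pi=o_{\mathbb P}(a_n)$ whenever $\omega(\pi)<1/\alpha$.

Let $\pi$ have $r\ge2$ classes, of which $s$ satisfy $v_H>\gamma$. Over these $s$ classes, $\sum(v_H-1)\le v-1+z(\pi)-(r-s)$. If $s\ge1$, this gives
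$$\omega(\pi)\le\frac v\gamma-\big(z(\pi)+s-1\big)\Big(1-\frac1\gamma\Big)-\frac{r-s}\gamma<\frac v\gamma=\frac1\alpha .$$
If $s=0$, then $\omega(\pi)=1-z(\pi)$. This is less than $1/\alpha$ unless $z(\pi)=0$ and $\alpha\ge1$. By (14), this proves (d) with $d_n=0$ when $F$ is 2-connected or $\alpha<1$.

Now let $\alpha\ge1$. The bounds above give $Y=o_{\mathbb P}(a_n)$. Every block union $H\ne F$ has at most $v-1$ vertices. Hence $\mathbb EN_H^p<\infty$ for some $p$ with $\alpha<p<\min\{2,\gamma/(v-1)\}$.

We also have $\mathbb ED=o(a_n)$. For $\alpha>1$ this follows from Lemma 6. For $\alpha=1$, the proof of Lemma 6 uses $\mathbb EN_F<\infty$ only through the bound $p_F=O(n^{-v})$. Here $p_F=O(n^{\eta-v})$ for every $\eta>0$. The same proof then gives $\mathbb ED=O(n^{2\eta}+n^{3-2p})=o(a_n)$.

Let $d_n$ be the sum of $\mathbb EU_\pi$ over all tree partitions $\pi\ne\{F\}$. By (5) and Lemma 8, $\mathcal N=S+d_n+o_{\mathbb P}(a_n)$. This proves (d). ∎
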